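# The near-symplectic Gromov invariant of a homotopy 4-sphere, by wall-crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerig defined an ECH count of holomorphic curves on a punctured homotopy 4-sphere. He showed that it equals a relative Seiberg–Witten invariant, and that both equal 1. We give a simpler proof. After we add a line at infinity, the curves to be counted are the curves of degree 0 in a homology ℂP². By wall-crossing, the counts in degrees 0 and −3 have opposite parity, and there are no curves of negative degree. We compute the relative invariant separately, by rescaling until its equations have a unique solution. Both arguments apply to every homology 4-sphere.

## 1. The theorem

Let $X$ be a closed oriented smooth 4-manifold with the integral homology of $S^4$, and let $X^*=X\setminus\{\mathrm{pt}\}$. Let $\omega$ be an asymptotically standard near-symplectic form on $X^*$ whose zero set $Z$ consists of untwisted circles. Choose a compact piece $X^o\supset Z$, with convex boundary $(S^3,\lambda)$, whose complement is the exterior of a ball $B$ in standard symplectic $\mathbb R^4$.

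Let $\mathcal N$ be a tubular neighbourhood of $Z$, and put $W=X^o\setminus\operatorname{int}\mathcal N$. Let $\mathbf 1\in H_1(\partial\mathcal N)$ be the class given by the oriented generator on each component $S^1\times S^2$. There is a unique $A_{\mathbf 1}\in H_2(W,\partial\mathcal N)$ with boundary $\mathbf 1$. We take $\mathcal N$ adapted to $A_{\mathbf 1}$, as recalled in §2.

The completion $\overline W$ is diffeomorphic to $X^*\setminus Z$. It has a positive end over $S^3$ and negative ends over $\partial\mathcal N$. All almost complex structures on completions are *cobordism-admissible*. That is, they are compatible with the symplectic form, and on the ends they are translation invariant, preserve the contact planes, and send $\partial_s$ to the Reeb field. "Generic" means lying in a residual set in the $C^\infty$ topology, after a generic choice on the negative ends has been fixed.

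Let $\mathcal M$ be the set of $J$-holomorphic currents $C$ in $\overline W$ that have ECH index 0, represent $A_{\mathbf 1}$, have no positive ends, and are asymptotic to an admissible orbit set $\Theta(C)$. We use ECH with $\mathbb Z/2$ coefficients; see [H] for the terminology.

**Theorem 1.** *Let $J$ be generic.*

*(a) The set $\mathcal M$ is finite, and $\sum_{C\in\mathcal M}\Theta(C)$ is a cycle in a single grading. Its class $Gr_{X,\omega}$ is the generator of the lowest nonzero group, isomorphic to $\mathbb Z/2$, of $ECH_*(\partial\mathcal N,\mathbf 1)$.*

*(b) The set $\mathcal M$ is nonempty. Each of its elements has intersection number 1 with every linking sphere of $Z$. Its components are embedded and pairwise disjoint, and only planes can be multiply covered.*

*(c) The Kronheimer–Mrowka invariant $SW_{X^o,\xi_{\rm std}}(\mathfrak s_0)$ of the unique relative spin-c structure equals 1.*

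*Hence $Gr_{X,\omega}=SW_{X^o,\xi_{\rm std}}(\mathfrak s_0)$ modulo 2, and neither depends on $X$, $\omega$ or $J$.*

The sign in (c) depends on an orientation convention, which we specify in §4.4.

### Previous work

For homotopy spheres, Theorem 1 comprises Main Results 1 and 2 of Gerig [G3]. His is the only proof of (a) and (b) that I know. It builds on his theorem "Gr = SW" for closed near-symplectic manifolds [G1, G2], which extends work of Taubes [T1, T2]. It has three parts.

1. The proofs in [G1] and [G2, §§4–5] are repeated in the presence of an extra end. This identifies $Gr_{X,\omega}$ with a count of monopoles on a manifold with a cylindrical end.
2. That count is compared with the conical-end count of [KM2]. The comparison uses a third moduli space with mixed ends, the gluing theory of monopole Floer homology, a proposition from Taubes's work on the Weinstein conjecture, and a decay estimate of Zhang.
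3. The conical-end count is evaluated by neck-pinching, removal of singularities and gluing.

Iida's connected sum formula for a Bauer–Furuta refinement [I] gives another proof of (c), up to sign.

### What is new

We prove (a) and (b) in §3 from one application of Stokes' theorem, the wall-crossing formula, and the *statement* of Gr = SW for closed manifolds. None of parts 1–3 is needed for this, nor is (c).

The closed theorem is a deep input common to both proofs, and we do not reprove it. It applies neither to $X$, which has $b^+=0$, nor to the noncompact $X^*$, and it does not evaluate any invariant. Whereas [G3] has to reopen its proof, we only apply it.

We prove (c) in §4 directly from the definition, using the Weitzenböck formula and the contraction principle. Neither argument uses the fundamental group.

Several ideas are borrowed. Adding a line at infinity is due to Gromov [Gr], and [G3] implants $\omega$ in a closed manifold to find the parity of the number of zero circles. Producing curves by wall-crossing is familiar in the symplectic case from Taubes and Li–Liu [T1, LL]. Lemma 2 is a version of the integrated maximum principle [AS]. The solution found in §4 is a perturbation of an asymptotically constant harmonic spinor, as used by Witten [W].

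## 2. Two results on closed manifolds

Let $(M,\omega)$ be a closed connected near-symplectic 4-manifold with only untwisted zero circles and no embedded sphere of square $-1$. Put $M_0=M\setminus\operatorname{int}\mathcal N$, and let $K$ be its canonical bundle. The positive spinor bundle of a spin-c structure $\mathfrak s$ on $M$ splits over $M_0$ as $E\oplus K^{-1}E$. The class
$$A_{\mathfrak s}=\mathrm{PD}\,c_1(E)\in H_2(M_0,\partial M_0)$$
has boundary $\mathbf 1$ [G2, §1.2].

Given such a class $A$, Gerig [G1, Lemma 1.6] shapes $\mathcal N$ so that $\partial\mathcal N$ is a concave contact boundary whose Reeb orbits of action below $\rho(A)$ have a prescribed form. Here $\rho(A)$ is the area of a surface representing $A$ plus the action of its boundary. We call such an $\mathcal N$ *adapted* to $A$. The construction takes place near $Z$ and depends on $A$ only through $\rho(A)$.

**Theorem A** (Gerig [G1, §§3.4–3.7], [G2, Theorem 1.1 and §1.3]). *Suppose that $c_1(\mathfrak s)^2=2\chi(M)+3\operatorname{sign}(M)$, that $\mathcal N$ is adapted to $A_{\mathfrak s}$, and that $J$ is generic on $\overline{M_0}$. Let $\mathcal M(\mathfrak s)$ be the set of $J$-holomorphic currents of ECH index 0 in the class $A_{\mathfrak s}$ that are asymptotic to admissible orbit sets.*

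1. *The set $\mathcal M(\mathfrak s)$ is finite. Each element has embedded, pairwise disjoint components, of which only tori and planes can be multiply covered.*
2. *There are integer weights $w(C)$, equal to $\pm1$ when $C$ has no closed component, such that $\sum w(C)\Theta(C)$ is a cycle. It lies in the lowest grading in which $ECH_*(\partial\mathcal N,\mathbf 1)$ is nonzero, and the group in that grading is $\mathbb Z/2$.*
3. *The class of this cycle is $SW_M(\mathfrak s)$ modulo 2. If $b^+=1$, this invariant is taken in the chamber determined by $\omega$.*

**Theorem B** (wall-crossing and conjugation; [KM1], [LL], [M, Chapter 6]). *Suppose that $b_1(M)=0$, $b^+(M)=1$ and $c_1(\mathfrak s)^2=2\chi(M)+3\operatorname{sign}(M)$. The invariants in the two chambers satisfy*
$$SW^+(\mathfrak s)-SW^-(\mathfrak s)=\pm1,\qquad SW^-(\mathfrak s)=\pm SW^+(\bar{\mathfrak s}).$$
*In particular, $SW^+(\mathfrak s)+SW^+(\bar{\mathfrak s})$ is odd.*

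## 3. Counting the curves

### 3.1 Adding a line at infinity

An open round ball containing $B$ is symplectomorphic to the complement of a line $L$ in a suitably scaled $\mathbb{CP}^2$. So $\omega$ extends, without new zeros, over
$$M=X^o\cup(\mathbb{CP}^2\setminus\operatorname{int}B).$$
We have $H_1(M)=0$, $H_2(M)=\mathbb Z[L]$ and $L\cdot L=1$. In particular, $M$ contains no sphere of square $-1$.

Let $\mathfrak s$ be the spin-c structure with $c_1(\mathfrak s)\cdot L=3$. Both $\mathfrak s$ and $\bar{\mathfrak s}$ satisfy $c_1^2=9=2\chi(M)+3\operatorname{sign}(M)$. Since $c_1=2c_1(E)-c_1(K)$ on $M_0$ and $c_1(K)\cdot L=-3$, we get
$$A_{\mathfrak s}\cdot L=0,\qquad A_{\bar{\mathfrak s}}\cdot L=-3.\tag{1}$$

The sequence $0\to H_2(M)\to H_2(M,Z)\to H_1(Z)$ is exact. Hence a class in $H_2(M_0,\partial M_0)\cong H_2(M,Z)$ is determined by its boundary and its intersection number with $L$. It follows that $A_{\mathfrak s}$ is the image of $A_{\mathbf 1}$. The two classes have the same $\rho$, so $\mathcal N$ is adapted to $A_{\mathfrak s}$.

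### 3.2 A barrier

Let $U$ be $W$ with only its negative ends attached. It is a subset of both $\overline W$ and $\overline{M_0}$. On a collar $(-\varepsilon,0]\times S^3$ of $\partial U$ we have $\omega=d\theta$, where $\theta=e^s\lambda$. For $0<\delta<\varepsilon$, put $U_\delta=U\setminus((-\delta,0]\times S^3)$.

Fix a smooth function $\gamma$ that vanishes on $(-\infty,-\frac12]$ and equals 1 near 0. Set
$$\theta_J=-d(e^s)\circ J,\qquad \theta_{J,\delta}=\theta_J+\gamma(s/\delta)(\theta-\theta_J).$$
Call $J$ **$\delta$-convex** if $d\theta_{J,\delta}$ tames $J$ on $[-\delta,0]\times S^3$. This is an open condition.

Every $J$ on $\overline W$ is $\delta$-convex for all small $\delta$. Indeed, $\theta-\theta_J$ is smooth and vanishes for $s\ge0$, so $d\theta_{J,\delta}=\omega+O(\delta)$ on $[-\delta,0]\times S^3$.

**Lemma 2.** *Let $J$ be $\delta$-convex, and let $C$ be a $J$-holomorphic current with no positive ends.*

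*(i) In $\overline W$, the current $C$ lies in $U_\delta$.*

*(ii) In $\overline{M_0}$, we have $C\cdot L\ge0$. If $C\cdot L=0$, then $C$ lies in $U_\delta$.*

*Proof.* Choose a smooth nondecreasing function $\beta(s)$ that vanishes exactly for $s\le-\delta$ and equals 1 for $s\ge-\delta/2$. On the collar, put
$$\sigma=d(\beta\,\theta_{J,\delta})=\beta'\,ds\wedge\theta_J+\beta\,d\theta_{J,\delta}.$$
Extend $\sigma$ by zero over $U_\delta$, and by $\omega$ outside $U$. The result is a closed form. Since
$$(ds\wedge\theta_J)(v,Jv)=e^s\big(ds(v)^2+ds(Jv)^2\big)\ge0,$$
it is positive on every complex tangent line outside $U_\delta$. Thus $\int_C\sigma\ge0$, with equality only if $C\subset U_\delta$.

In $\overline W$, the form $\sigma$ has a primitive whose support meets $C$ in a compact set. Stokes' theorem gives $\int_C\sigma=0$.

In $\overline{M_0}$, the form $\sigma$ has compact support in a tubular neighbourhood of $L$, so it represents a multiple of the Thom class. Since $L\cdot L=1$, the multiple is $\int_L\omega>0$. Hence $\int_C\sigma=(\int_L\omega)(C\cdot L)$. ∎

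We also need to match the generic structures on the two completions.

**Lemma 3.** *For generic $J$ on $\overline W$, there are $\delta>0$ and a structure $J'$ on $\overline{M_0}$, generic in the sense of Theorem A, such that $J$ and $J'$ are $\delta$-convex and agree on $U_\delta$.*

*Proof.* Fix $\delta=1/n<\varepsilon$. Let $\mathcal J$ and $\mathcal J'$ be the open sets of $\delta$-convex structures on $\overline W$ and $\overline{M_0}$. Let $r$ and $r'$ be their restriction maps to $U_\delta$. These maps are continuous. They are also open, because a small change on $U_\delta$ extends to a small change supported in $\operatorname{int}U$. Moreover $r(\mathcal J)\subset r'(\mathcal J')$, because a compatible structure on $U$ extends over $\overline{M_0}$.

Under a continuous open map of Polish spaces, residual sets have residual preimages, and their images are residual in the range. So a residual set of $J\in\mathcal J$ has the required property. As $n$ varies, the countably many open sets $\mathcal J$ cover all structures on $\overline W$. ∎

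### 3.3 Proof of (a) and (b)

Write $SW^+$ for the invariant of $M$ in the chamber of $\omega$.

First apply Theorem A to $\bar{\mathfrak s}$, using a neighbourhood adapted to $A_{\bar{\mathfrak s}}$. For small $\delta$, the $\delta$-convex structures form a nonempty open set, so we may use a generic one. By (1) and Lemma 2(ii), $\mathcal M(\bar{\mathfrak s})$ is empty. Hence $SW^+(\bar{\mathfrak s})$ is even, and by Theorem B,
$$SW^+(\mathfrak s)\ \text{is odd}.$$

Now take $J$ and $J'$ as in Lemma 3, and apply Theorem A to $\mathfrak s$ and $J'$. By (1) and Lemma 2, every current in $\mathcal M$ or $\mathcal M(\mathfrak s)$ lies in $U_\delta$, where $J=J'$. The homology classes correspond by §3.1. The ECH index of such a current is computed within $U$. Therefore
$$\mathcal M=\mathcal M(\mathfrak s).$$

These currents have no closed components, because $H^2(X^o)=0$ and so $\omega$ is exact on $U$. All their weights are therefore odd, and no tori occur. Theorem A now shows that $\mathcal M$ is finite and that $\sum\Theta(C)$ is a cycle in the stated grading. Its class is $SW^+(\mathfrak s)=1$ modulo 2. This proves (a).

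In particular $\mathcal M\neq\emptyset$. The description of the components is Theorem A(1), and the assertion about linking spheres restates $\partial A_{\mathbf 1}=\mathbf 1$. This proves (b). ∎

## 4. The relative invariant

This section proves (c) and is independent of §§2–3. We write $\|\cdot\|$ for the $L^2$ norm, and $C$ for constants independent of the parameter $m\in(0,1]$ introduced below.

### 4.1 The equations

Give the spin manifold $X^*$ a metric $g$ that is Euclidean outside a compact set. Let $\Phi$ be a positive spinor that, on the end, is the parallel unit spinor of the standard Kähler structure.

Let $\alpha$ be a smooth real 1-form that decays, with all its derivatives, faster than any exponential. It will be chosen in Lemma 4. On spinors, let $\nabla$ be the spin connection plus $i\alpha$, and let $D$ be its Dirac operator. Put $\nabla_a=\nabla+ia$, with Dirac operator $D_a$.

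Define a symmetric $\Lambda^+$-valued form $q$ by $\langle\kappa,q(\psi,\psi')\rangle=\operatorname{Re}\langle i\kappa\cdot\psi,\psi'\rangle$, and write $q(\psi)=q(\psi,\psi)$. Then $|q(\psi)|^2=2|\psi|^4$. The Weitzenböck formula reads
$$D_a^2=\nabla_a^*\nabla_a+i\,d^+a\cdot{}+\mathcal R.$$
Both the curvature term $\mathcal R$ and $\nabla\Phi$ decay rapidly.

Fix $l>4$, and consider the equations
$$D_a\Psi=0,\qquad d^+a=q(\Psi)-m^2q(\Phi),\qquad v:=(a,\Psi-m\Phi)\in L^2_l,\tag{2}$$
modulo gauge transformations $u$ with $1-u\in L^2_{l+1}$. In terms of the metric $m^2g$ and the spinor $\Psi/m$, these are the Kronheimer–Mrowka equations with perturbation $d^+\alpha$, up to normalising constants. They have the form
$$T_mv+Q(v,v)=e_m,$$
where $Q$ is a symmetric pointwise bilinear map independent of $m$, and
$$T_m(b,\phi)=\big(D\phi+im\,b\cdot\Phi,\ d^+b-2m\,q(\Phi,\phi)\big),\qquad e_m=(-mD\Phi,0).$$

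We use two foundational facts from [KM2, §2 and Theorem 3.3]; see also [I, §§2, 3.1].

* If all solutions of (2) are regular, their signed count is $SW_{X^o,\xi_{\rm std}}(\mathfrak s_0)$. It is independent of the metric and perturbation, and hence of $m$ and $\alpha$.
* The operator
$$\mathcal D_m(b,\phi)=\big(T_m(b,\phi),\ d^*b-m\operatorname{Re}\langle i\Phi,\phi\rangle\big)$$
is Fredholm from $L^2_1$ to $L^2$. Its index is the relative Euler number of $(S^+,\Phi)$.

This index is 0, as it is for the standard ball, because $X$ and $S^4$ have the same Euler characteristic and signature.

We will show that for small $m$ there is exactly one solution and that it is regular. Let $H$ be the completion of the compactly supported smooth sections in the norm $\|v\|_H=\|\nabla v\|$. The Kato and Sobolev inequalities give $\|v\|_{L^4}\le C\|v\|_H$, and $H$ consists of the $L^4$ sections with derivative in $L^2$. In particular,
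$$\|Q(v,v')\|\le C\|v\|_H\|v'\|_H.\tag{3}$$

### 4.2 The equations at $m=0$

**Lemma 4.** *The operator $d^*\oplus d^+:H\to L^2$ is invertible. One can choose $\alpha$ so that $D:H\to L^2$ is invertible, and so that the equations*
$$D_a\psi=0,\qquad d^+a=q(\psi),\qquad d^*a=0$$
*have no solution in $H$ with $\psi\ne0$.*

*Proof.* First take $\alpha=0$. The curvature has compact support, so the Weitzenböck formulas show that both operators have closed range and finite-dimensional kernel. Elements of their kernels and cokernels are harmonic on the end and lie in $L^4$ or $L^2$. They are therefore $O(|x|^{-2})$. Inversion of the end compactifies $X^*$ conformally to $X$.

* A 1-form $a$ in the kernel is closed, since $\|da\|^2=2\|d^+a\|^2$. So $a=df$, where $f$ is harmonic and has a limit at infinity. The maximum principle gives $a=0$.
* If $(f,\kappa)$ lies in the cokernel, then $f$ is harmonic and decays, so $f=0$. Then $\kappa$ is a closed self-dual $L^2$ form. It extends to a harmonic form on $X$, and so vanishes.
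* By conformal covariance, decaying harmonic spinors correspond to harmonic spinors on $X\setminus\{\mathrm{pt}\}$ of size $o(\mathrm{dist}^{-3})$ at the puncture. These extend over $X$. Hence $\operatorname{ind}D=-\operatorname{sign}(X)/8=0$.

Multiplication by an $L^4$ section is compact from $H$ to $L^2$, so adding such terms does not change the indices.

Now let $\alpha=\sum c_k\alpha_k$ with $(c_k)\in\ell^1$. Here the $\alpha_k$ are smooth and compactly supported, span a dense subspace of $L^4$, and are scaled small enough to ensure the required decay. For $(a,\psi)\in H$ with $\psi\neq0$, and $t\in\mathbb R$, put
$$F(\alpha;a,\psi,t)=\big(D_a\psi,\ d^+a-t\,q(\psi),\ d^*a\big)\in L^2.$$
For fixed $\alpha$, this is a Fredholm map of index 1.

Zero is a regular value of $F$. To see this, suppose that $(\zeta,\kappa,f)$ is orthogonal to the image of $dF$ at a zero. All these sections are smooth by elliptic regularity. Varying $\alpha$ shows that $\zeta=0$ wherever $\psi\ne0$. That set is dense by unique continuation, so $\zeta=0$. Varying $a$ then gives $(\kappa,f)=0$.

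By the Sard–Smale theorem, the zero set is a 1-manifold for generic $\alpha$. But the 2-dimensional group $\mathbb C^*$ acts freely on it, by $(a,\psi,t)\mapsto(a,z\psi,t/|z|^2)$. So it is empty. The cases $t=0$ and $t=1$ give the two assertions. ∎

Fix such an $\alpha$.

### 4.3 Two estimates

**Lemma 5.** *For small $m$, the following hold for $v=(b,\phi)$.*

*(i) If $v\in L^2_1$, then $\|v\|_H\le C\|\mathcal D_mv\|$.*

*(ii) If $v\in H$, $b\in L^2$, $T_mv\in L^2$ and $d^*b=0$, then $\|v\|_H\le C\|T_mv\|$.*

*Proof.* Expand
$$\|D\phi+im\,b\cdot\Phi\|^2+\tfrac12\|d^+b-2m\,q(\Phi,\phi)\|^2.$$
Integrate the first cross term by parts, which is valid because $b\in L^2$ and $\phi\in L^4$. Use the formula
$$D(b\cdot\Phi)=(d^+b+d^*b)\cdot\Phi+O(|b||\nabla\Phi|).$$
The two terms $\pm2m\int\langle d^+b,q(\Phi,\phi)\rangle$ cancel. Also $\int|b||\phi||\nabla\Phi|\le C\|v\|_H^2$. Writing $p=m\operatorname{Re}\langle i\Phi,\phi\rangle$, we obtain
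$$\|T_mv\|^2\ \ge\ \|D\phi\|^2+\tfrac12\|d^+b\|^2+2\int p\,d^*b-Cm\|v\|_H^2.$$
In case (i), $2\int p\,d^*b\ge\|d^*b\|^2-\|d^*b-p\|^2$. In case (ii), this integral vanishes. By Lemma 4, $\|D\phi\|+\|d^+b\|+\|d^*b\|$ controls $\|v\|_H$, so the last term can be absorbed when $m$ is small. ∎

**Lemma 6.** *Every solution of (2) is carried, by a gauge transformation $e^{if}$ with $f\in H$, to some $v=(a,\phi)\in H$ with $a\in L^2$ and $d^*a=0$. In this gauge, $\|v\|_H\to0$ as $m\to0$, uniformly over all solutions.*

*Proof.* Take $df$ to be the $L^2$ projection of $a$ onto $dH$. The new 1-form $a-df$ lies in $L^2_1$. The new spinor difference is $e^{if}(\Psi-m\Phi)+m(e^{if}-1)\Phi$, which lies in $H$.

The Weitzenböck formula gives $\frac12d^*d|\Psi|^2\le C|\Psi|^2-2|\Psi|^4$. Since $|\Psi|\to m$ at infinity, the maximum principle gives $|\Psi|\le C$.

Integrating the Weitzenböck formula gives, for any configuration,
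$$\|D_a\Psi\|^2=\|\nabla_a\Psi\|^2+\int\Big(\langle d^+a,q(\Psi)-m^2q(\Phi)\rangle+m^2\langle a,d^*q(\Phi)\rangle+\langle\mathcal R\Psi,\Psi\rangle\Big).$$
This holds first for compactly supported $v$, and then on $L^2_1$ by continuity. Each integral is gauge invariant, and $d^*q(\Phi)$ has compact support. In our gauge, $\|a\|_H\le C\|d^+a\|$ by Lemma 4. So a solution satisfies
$$\|\nabla_a\Psi\|^2+\|a\|_H^2\le C\int|\mathcal R||\Psi|^2+Cm^4.\tag{4}$$
The right side is bounded. By the Kato and Sobolev inequalities, $|\Psi|-m$ is then bounded in $L^4$.

Take any sequence of solutions with $m\to0$. By these bounds, a subsequence of $(a,\Psi)$ converges almost everywhere and weakly in $L^2_{1,\rm loc}$. The limit lies in $H$ and solves the equations of Lemma 4, so its spinor vanishes. Dominated convergence in (4) now gives
$$\|\nabla_a\Psi\|+\|a\|_H\to0.$$
As the sequence was arbitrary, this holds uniformly.

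Finally, take the $L^2$ inner product of $\nabla\phi$ with the identity
$$\nabla\phi=\nabla_a\Psi-m\nabla\Phi-ia\otimes\phi-im\,a\otimes\Phi.$$
Since $d^*a=0$, integration by parts bounds the contribution of the last term by $m\int|\phi||a||\nabla\Phi|$. Hence
$$\|\phi\|_H\le\|\nabla_a\Psi\|+Cm+C\|a\|_H(\|\phi\|_H+m),$$
and so $\|\phi\|_H\to0$. ∎

### 4.4 Proof of (c)

Let $m$ be small. By Lemma 5(i), $\mathcal D_m$ is injective. It has index 0, so it is invertible. Orient the determinant line by declaring this operator positive. For flat $\mathbb R^4$ with $\Phi$ parallel and $\alpha=0$, this is the usual convention that the canonical solution counts as $+1$.

*Existence.* Put $Gh=\mathcal D_m^{-1}(h,0)$, so that $\|Gh\|_H\le C\|h\|$. We have $\|e_m\|=O(m)$. By (3), the map $h\mapsto e_m-Q(Gh,Gh)$ is a contraction of the closed $L^2$ ball of radius $2\|e_m\|$. Its fixed point gives a solution $v=Gh\in L^2_1$ with $\|v\|_H=O(m)$. By elliptic regularity, $v\in L^2_l$.

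*Regularity and sign.* The gauge-fixed linearisation at $v$ is $\mathcal D_m+P$, where $Pv'$ is pointwise bilinear in $v$ and $v'$. Thus
$$\|Pv'\|\le C\|v\|_H\|v'\|_H\le\tfrac12\|\mathcal D_mv'\|.$$
So $\mathcal D_m+tP$ is invertible for $0\le t\le1$. The solution is therefore regular and counts as $+1$.

*Uniqueness.* Put two solutions $v,v'$ in the gauge of Lemma 6. Then $T_m(v-v')=-Q(v+v',v-v')$. Lemma 5(ii) and (3) give
$$\|v-v'\|_H\le C\|v+v'\|_H\|v-v'\|_H.$$
By Lemma 6, $v=v'$ when $m$ is small. The original solutions thus differ by a map $u:X^*\to S^1$. Comparing their spinors shows that $1-u\in L^2$, and comparing their connections then shows that $1-u\in L^2_{l+1}$. So they are gauge equivalent.

The moduli space is a single regular positive point. This proves (c) and completes the proof of Theorem 1. ∎
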